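\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Dbar}{\overline{D}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
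\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{assumptions}[equation]{Assumptions}

\begin{document}

\begin{abstract}
Brown and Walker proved that the Euler pairing on matrix factorizations of an isolated hypersurface singularity in characteristic $0$ is positive semi-definite, and that its null vectors are the classes whose periodic Chern character vanishes. We give a short proof of this theorem, in which $\chi(E,E)$ appears as a limit of squared $L^2$-norms. The proof uses neither the Milnor fibration nor mixed Hodge theory.
\end{abstract}

\title{Standard conjecture $D$ for matrix factorizations via harmonic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $0$. Brown and Walker \cite{BW} showed that the matrix factorizations of an isolated hypersurface singularity over $k$ satisfy a noncommutative form of Grothendieck's Standard Conjecture $D$. The purpose of this paper is to give a more elementary proof of their theorem. We first recall its context.

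\subsection{Conjecture $D$ and its noncommutative analogue}
According to Conjecture $D$, a cycle on a smooth projective variety is numerically trivial exactly when its cohomology class is zero. Marcolli and Tabuada \cite{MT} carried this statement over to dg-categories. Let $\cC$ be a smooth and proper differential $\Z/2$-graded category over $k$. The Grothendieck group $K_0(\cC)$ of perfect $\cC$-modules has an Euler pairing
$$
\chi(E,F)=\dim_k H^0\Hom(E,F)-\dim_k H^1\Hom(E,F)
$$
and a Chern character $ch_{HP}: K_0(\cC)\to HP_0(\cC)$ with values in periodic cyclic homology. Conjecture $D_{nc}$ for $\cC$ says that a class $\alpha\in K_0(\cC)_\Q$ satisfies $\chi(\alpha,-)=0$ if and only if $ch_{HP}(\alpha)=0$.

\subsection{Main theorem}
We write $mf(Q,f)$ for the dg-category of matrix factorizations of an element $f$ of a ring $Q$.

\begin{thm}[Brown--Walker]\label{main}
Suppose $Q$ is a smooth algebra over a field $k$ of characteristic $0$, and $f\in Q$ is a non-zero-divisor for which $\Spec(Q/f)$ has finitely many singular points. Every $\alpha\in K_0(mf(Q,f))$ satisfies
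\begin{itemize}
\item $\chi(\alpha,\alpha)\ge 0$, and
\item $\chi(\alpha,\alpha)=0$ if and only if $ch_{HP}(\alpha)=0$.
\end{itemize}
Consequently, $mf(Q,f)$ satisfies Conjecture $D_{nc}$.
\end{thm}

Semi-definiteness was first studied for Hochster's theta pairing, a close relative of $\chi$. Moore--Piepmeyer--Spiroff--Walker \cite{MPSW} established it for graded hypersurfaces and conjectured it in general, and Dao--Kurano \cite{DK} treated dimension three. Buchweitz--van Straten \cite{BvS} interpreted the pairing as a linking number, and Rahmati \cite{rahmati} proposed an approach through mixed Hodge structures.

The proof of Theorem \ref{main} in \cite{BW} maps $K_0$ to the cohomology of the Milnor fiber by means of a Chern character on $K_1$. It draws positivity from the polarization of Steenbrink's mixed Hodge structure. To do so, it needs the description of the Hodge filtration by the $V$-filtration of the Gau\ss--Manin connection, and the comparison of the polarization with the higher residue pairing. The equivariant version due to Kim--Kim \cite{KK} rests on the same theory.

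We use none of these results. Our model is the classical fact that, on a compact K\"ahler manifold of dimension $2p$, the self-intersection of a real primitive $(p,p)$-class is $(-1)^p$ times the squared norm of its harmonic representative. After a routine reduction, $f$ is a polynomial on $\C^m$ and $\alpha$ is the class of a factorization $E$ defined near the origin. Its Chern character is represented by an explicit holomorphic $m$-form $\omega_E$. Let $P_t$ be the orthogonal projection onto the $L^2$ forms on flat $\C^m$ that are harmonic for $\dbar-t\,df$, and let $\rho$ be a cutoff function at the origin. We prove the following statements, in which errors that decay faster than all powers of $t$ are ignored.
\begin{enumerate}
\item For holomorphic $m$-forms $\omega$ and $\nu$, the inner product of $P_t(\rho\omega)$ and $P_t(\rho\bar\nu)$ is a universal multiple of $t^{-m}\Res_f(\omega,\nu)$, where $\Res_f$ is the residue pairing (Proposition \ref{residue}).
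\item $P_t(\rho\bar\omega_E)=\pm P_t(\rho\omega_E)$, and $P_t(\rho\bar f^j\omega_E)=0$ for all $j\ge1$ (Proposition \ref{chern}).
\item If $P_t(\rho\bar f^j\omega)=0$ for all $j\ge 0$, then $\omega$ is a boundary in the twisted de Rham complex, which computes cyclic homology (Proposition \ref{exact}).
\end{enumerate}
By (1), (2) and the Riemann--Roch formula of Polishchuk--Vaintrob, $\chi(E,E)$ is a positive multiple of
$$
\lim_{t\to\infty}t^m\,\|P_t(\rho\omega_E)\|^2 .
$$
The case of equality is then settled by (2) and (3). The only result on partial differential equations that we need is the smoothness of weak solutions of an elliptic system. The other results we quote are stated in Section \ref{background}, and none of them concerns positivity.

\begin{rem}
The tools are borrowed. The twisted Laplacian and the localization of its kernel for large $t$ go back to Witten \cite{witten}. For holomorphic $f$, its reality and its relation to residues belong to $tt^*$ geometry; see Cecotti--Vafa \cite{CV}, Klimek--Lesniewski \cite{KL}, Fan \cite{fan} and Li--Wen \cite{LW}. Step (1) is a local variant of that relation which needs no growth condition on $f$, and it uses the homotopy of Li--Li--Saito \cite{LLS}. Step (2) adapts the transgression calculus of Quillen \cite{quillen} and Bismut--Gillet--Soul\'e \cite{BGS} from complexes to factorizations. The superconnection involved is familiar from the physics of branes \cite{lazaroiu}. Section \ref{reduction} is a variant of the reductions made in \cite{BW}. What appears to be new is Steps (2) and (3), and the deduction of Theorem \ref{main} from (1)--(3).
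\end{rem}

\section{Background}\label{background}

\subsection{Matrix factorizations}\label{mf}
Let $Q$ and $f$ be as in Theorem \ref{main}. An object of $mf(Q,f)$ is a finitely generated projective $\Z/2$-graded $Q$-module $E$ with an odd endomorphism $\delta$ such that $\delta^2=f$. We call it \emph{free} if both graded pieces are free.

The cokernel functor identifies the homotopy category $[mf(Q,f)]$ with the singularity category of $Q/f$ \cite[Theorem 3.9]{orlov1}, and it commutes with flat base change. The modules $H^*\Hom(E,F)$ have finite length and are supported at the singular points. The residue fields of these points generate the singularity category as a thick subcategory \cite[Proposition 2.7]{orlov2}. Hence a dg functor to $mf(Q,f)$ is a Morita equivalence as soon as it induces quasi-isomorphisms on morphism complexes and each of these residue fields is a summand of an object in its image.

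The group $K_0(mf(Q,f))$ is the Grothendieck group of the idempotent completion of $[mf(Q,f)]$. Since shifting negates classes, each of its elements is represented by a single pair $(E,e)$, with $e\in H^0\End(E)$ idempotent. Recall also that $K_0$, $\chi$, $HP$ and $ch_{HP}$ are Morita invariant and additive on finite products.

\subsection{The residue pairing}
From now on, except in Section \ref{reduction} and in the final proof of Theorem \ref{main}, we work in the following setting.

\begin{assumptions}\label{ass}
We suppose that
\begin{enumerate}
\item $k=\C$, and $Q$ is a smooth domain of dimension $m\ge1$;
\item $f:\Spec(Q)\to\mathbb{A}^1_\C$ has exactly one critical point $x$, and $f(x)=0$; and
\item $(E,\delta)$ is a free matrix factorization of $f$, with a chosen homogeneous basis.
\end{enumerate}
\end{assumptions}

By finite determinacy \cite[Chapter I, \S2.2]{GLS}, there are holomorphic coordinates $z_1,\dots,z_m$ centered at $x$ in which $f$ is a polynomial. We fix them, and we write $f$ also for this polynomial on all of $\C^m$. It may have critical points away from $0$; these will do no harm. The entries of $\delta$ are holomorphic near $0$.

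Let $\Omega^j$ be the space of germs at $0$ of holomorphic $j$-forms. Put $f_j=\del f/\del z_j$, $|df|^2=\sum|f_j|^2$ and $dz=dz_1\wedge\dots\wedge dz_m$. The residue pairing $\Res_f(g\,dz,g'dz)$ on $\Omega^m$ is the Grothendieck residue of $gg'dz$ with respect to $f_1,\dots,f_m$. We need two classical facts about it \cite[Chapter 5]{GH}. The first is local duality:
\begin{equation}\label{duality}
\Res_f(\omega,-)=0\quad\Longleftrightarrow\quad \omega\in df\wedge\Omega^{m-1}.
\end{equation}
The second is the Bochner--Martinelli formula. Set $v_j=\bar f_j/|df|^2$ and
$$
\beta=\sum_j(-1)^{j-1}v_j\bigwedge_{i\ne j}\dbar v_i=|df|^{-2m}\sum_j(-1)^{j-1}\bar f_j\bigwedge_{i\ne j}d\bar f_i .
$$
Then $\dbar\beta=0$, and there is a constant $C_m\neq0$, depending only on $m$, such that
\begin{equation}\label{BM}
\Res_f(g\,dz,\nu)=C_m\int_S g\,\beta\wedge\nu
\end{equation}
for every small sphere $S$ centered at $0$.

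\subsection{The Chern character}
We multiply matrix-valued forms using the Koszul sign rule, so odd matrices anticommute with odd forms. Let $\str$ denote the supertrace, and define
$$
\omega_E=\text{the component of degree $m$ of }\str(e^{-d\delta}).
$$
Thus $\omega_E=0$ for odd $m$. For even $m$ we have $\omega_E=\pm\frac{2}{m!}\tr((dA\,dB)^{m/2})$, where $A$ and $B$ are the two blocks of $\delta$. The Riemann--Roch formula of Polishchuk--Vaintrob \cite[Theorem 3.2.3, Corollary 3.2.4, Theorem 4.1.4(i)]{PV} states that, for free factorizations $E$ and $F$,
\begin{equation}\label{HRR}
\chi(E,F)=(-1)^{\binom m2}\Res_f(\omega_E,\omega_F).
\end{equation}

Negative cyclic homology $HN_*$ is a module over $\C[[u]]$, and inverting $u$ turns $HN_*$ and $ch_{HN}$ into $HP_*$ and $ch_{HP}$. The Hochschild--Kostant--Rosenberg theorem for factorizations (\cite[Proposition 3.14]{efimov}, \cite[Section 4.8]{PP}) identifies the $\C[[u]]$-module $HN_*(mf(Q,f))$ with the cohomology of
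$$
(\Omega^\bullet_{Q/\C}[[u]],\ ud-df),
$$
graded by the parity of forms. By \cite[Example 6.1]{BWchern}, it sends $ch_{HN}(E)$ to the class of $\str(e^{-d\delta})$. (Other conventions change the homogeneous components of this form by signs, which will not matter.)

\begin{lem}\label{HP}
We have $ch_{HP}(E)=0$ if and only if $\omega_E\in(ud-df)\,\Omega^{m-1}[[u]]$.
\end{lem}

\begin{proof}
Consider the map $\Omega^\bullet_{Q/\C}[[u]]\to\Omega^\bullet[[u]]$ of complexes, graded by the degree of forms. Modulo $u$, it is a map of Koszul complexes. As $x$ is the only critical point, both Koszul complexes are exact outside degree $m$, and the map between them is a quasi-isomorphism. Solving order by order in $u$ gives the same two statements for the original complexes. In particular, only the component $\omega_E$ contributes to $ch_{HN}(E)$. Finally, the kernel of $u$ on $H^m$ is a quotient of the Koszul cohomology in degree $m-1$, which is zero. So $HN_*\to HP_*$ is injective.
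\end{proof}

\section{Reduction to the case of a free factorization over $\C$}\label{reduction}

\begin{prop}\label{reduce}
It suffices to prove the two itemized assertions of Theorem \ref{main} under Assumptions \ref{ass}, for $\alpha=[E]$.
\end{prop}

\begin{proof}
Represent $\alpha$ by a pair $(E,e)$.

\medskip
\noindent{\bf Step 1: The ground field.}
Let $k'/k$ be a field extension. The functor
$$
mf(Q,f)\otimes_kk'\to mf(Q\otimes_kk',f)
$$
is an isomorphism on morphism complexes. It takes the residue field of a singular point to the sum of the residue fields of the points above it, so it is a Morita equivalence by Section \ref{mf}. Extension of scalars thus preserves $\chi$. It is also injective on $HP$, since a $k$-linear retraction $k'\to k$ induces a retraction of cyclic complexes. Hence the assertions for $\alpha$ are equivalent to those for its image.

The data $Q,f,E,e$ are defined over a finitely generated subfield of $k$, and such a field embeds in $\C$. Using the previous paragraph twice, we may assume $k=\C$.

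\medskip
\noindent{\bf Step 2: Separating the points and splitting $e$.}
Let $x_1,\dots,x_r$ be the singular points of $\Spec(Q/f)$. They are isolated critical points of $f$, because $f$ is locally constant on its critical set. Let $Q^h$ be the henselization of $Q$ at $x_i$, and let $\tilde e$ be a closed even endomorphism of $E\otimes Q^h$ representing $e$. The commutative algebra $Q^h[\tilde e]$ is finite over $Q^h$, so it is a finite product of local rings. Idempotents of its quotients therefore lift, and so it contains an idempotent homotopic to $\tilde e$. The image of this idempotent is a free factorization $E_i$.

The idempotent, the homotopy and a basis of $E_i$ are defined over a connected affine \'etale neighborhood $\Spec(Q_i)$ of $x_i$. Shrink it until its marked point is the only critical point of $f$. The \'etale map $Q\to\prod Q_i$ then induces a bijection on singular points, and it leaves finite length modules supported there unchanged. By Section \ref{mf},
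$$
mf(Q,f)\to\prod_i mf(Q_i,f)
$$
is a Morita equivalence. It sends $\alpha$ to $([E_i])_i$. So $\chi(\alpha,\alpha)=\sum\chi(E_i,E_i)$, and $ch_{HP}(\alpha)$ vanishes if and only if every $ch_{HP}(E_i)$ does. The proposition follows.
\end{proof}

\section{The twisted Laplacian}

\subsection{Harmonic forms}
Declare the forms $dz_I\wedge d\bar z_J$ to be pointwise orthonormal. Let $L^2$ be the Hilbert space of forms on $\C^m$ that are square integrable for Lebesgue measure, with inner product $\langle-,-\rangle$ linear in the first variable. Let $\cA_c\subset L^2$ consist of the smooth forms with compact support. A \emph{cutoff} is a real function in $\cA_c$ that equals $1$ near $0$. The symbol $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$, as $t\to\infty$.

For $t\ge1$, consider the complex conjugate operators
$$
D_t=\dbar-t\,df\wedge{},\qquad \Dbar_t=\del-t\,d\bar f\wedge{}.
$$
Both square to zero. Write $e_j=dz_j\wedge{}$, $\bar e_j=d\bar z_j\wedge{}$, $\del_j=\del/\del z_j$ and $\dbar_j=\del/\del\bar z_j$, and denote formal adjoints by a star. Then
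$$
D_t=\sum_j(\bar e_j\dbar_j-tf_je_j),\qquad D_t^*=-\sum_j(\bar e_j^*\del_j+t\bar f_je_j^*).
$$
The only nonzero anticommutators among the $e_j,\bar e_j,e_j^*,\bar e_j^*$ are $[e_j,e_j^*]=[\bar e_j,\bar e_j^*]=1$. With $f_{ij}=\del_i\del_jf$, this gives
\begin{equation}\label{laplacian}
\Delta_t:=D_tD_t^*+D_t^*D_t=-\sum_j\del_j\dbar_j+t^2|df|^2-t\sum_{i,j}\bigl(f_{ij}\,e_i\bar e_j^*+\overline{f_{ij}}\,\bar e_ie_j^*\bigr).
\end{equation}
The essential point is that $\Delta_t$ commutes with complex conjugation.

Since $D_t^2=0$, the subspaces $D_t\cA_c$ and $D_t^*\cA_c$ are orthogonal. Define $\cH_t$ by the orthogonal decomposition
\begin{equation}\label{decomp}
L^2=\cH_t\oplus\operatorname{closure}(D_t\cA_c)\oplus\operatorname{closure}(D_t^*\cA_c),
\end{equation}
and let $P_t$ be the projection onto $\cH_t$. Thus $\cH_t$ consists of the $h\in L^2$ with $D_th=D_t^*h=0$ in the sense of distributions. Such forms are smooth, because $\Delta_t$ is elliptic. We will not need to know whether $\cH_t$ has finite dimension.

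\begin{lem}\label{harmonic}
The projections $P_t$ have the following properties.
\begin{enumerate}
\item If $a,b\in\cA_c$ satisfy $D_ta=0$ and $D_t^*b=0$, then $\langle a,b\rangle=\langle P_ta,P_tb\rangle$.
\item $P_t$ commutes with complex conjugation.
\item Let $Z$ be a compact set containing no critical point of $f$. If the forms $a_t$ are supported in $Z$, and $\|a_t\|$ grows at most polynomially in $t$, then $\|P_ta_t\|=O(t^{-\infty})$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $a$ is orthogonal to the third summand of \eqref{decomp} and $b$ to the second, which gives the claim.

For $a\in\cA_c$, put $q(a)=\langle\Delta_ta,a\rangle=\|D_ta\|^2+\|D_t^*a\|^2$. Let $h\in\cH_t$, and let $\varphi\in\cA_c$ be a real function. Then $D_t(\varphi h)=\dbar\varphi\wedge h$ and $D_t^*(\varphi h)=-(\dbar\varphi\wedge{})^*h$. As $\Delta_t$ is real, we obtain
\begin{equation}\label{energy}
q(\varphi\bar h)=q(\varphi h)=\int|\dbar\varphi|^2|h|^2 .
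\end{equation}

For (2), take $\varphi(z)=\rho(z/r)$ with $\rho$ a cutoff, and let $r\to\infty$. The right side of \eqref{energy} tends to $0$, while $\varphi$ is eventually $1$ on any given ball. So $D_t\bar h=D_t^*\bar h=0$. Hence $\cH_t$ is stable under conjugation, which proves (2).

For (3), take $\varphi$ equal to $1$ on $Z$, with support $Z'$ containing no critical point. By \eqref{laplacian},
$$
q(\varphi h)\ge(\epsilon t^2-Ct)\|\varphi h\|^2
$$
for constants $\epsilon,C>0$ independent of $t$ and $h$. Together with \eqref{energy}, this gives $\|h\|_{L^2(Z)}\le C't^{-1}\|h\|_{L^2(Z')}$ for large $t$. Repeating the argument with $Z'$ in place of $Z$, and so on, we find that $\|h\|_{L^2(Z)}=O(t^{-\infty})$ uniformly over unit vectors $h\in\cH_t$. Now $\|P_ta_t\|$ is the supremum of $|\langle a_t,h\rangle|\le\|a_t\|\,\|h\|_{L^2(Z)}$ over these vectors.
\end{proof}

\begin{defn}
Let $a_t$ and $b_t$, for $t\ge1$, be smooth forms on a fixed neighborhood of $0$. We write $a_t\equiv b_t$ if
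$$
\|P_t(\rho a_t-\rho b_t)\|=O(t^{-\infty})
$$
for every cutoff $\rho$ with sufficiently small support.
\end{defn}

Such congruences can be added and multiplied by constants or by powers of $t$. By Lemma \ref{harmonic}(2), they can also be conjugated.

\begin{cor}\label{negligible}
Let $b_t$ be smooth forms on a fixed neighborhood of $0$, with $\sup|b_t|$ growing at most polynomially in $t$. Then $D_tb_t\equiv0$ and $\Dbar_tb_t\equiv0$.
\end{cor}

\begin{proof}
We have $\rho D_tb_t=D_t(\rho b_t)-\dbar\rho\wedge b_t$. The first term is killed by $P_t$, and Lemma \ref{harmonic}(3) applies to the second. The other congruence is the conjugate of $D_t\bar b_t\equiv0$.
\end{proof}

\subsection{The residue pairing as an inner product}

\begin{prop}\label{residue}
There is a constant $\gamma_m\ne0$, depending only on $m$, such that
$$
\langle P_t(\rho\omega),P_t(\rho\bar\nu)\rangle=\gamma_m\,t^{-m}\Res_f(\omega,\nu)+O(t^{-\infty})
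$$
for all $\omega,\nu\in\Omega^m$ and every cutoff $\rho$ with sufficiently small support.
\end{prop}

\begin{proof}
Let $U$ be a ball about $0$ on which $\omega=g\,dz$ and $\nu$ are defined, and which contains no other critical point. On $U$ we have $D_t\omega=0$ and $D_t^*\bar\nu=0$. We will cut off $\omega$ and $\bar\nu$ in a way that preserves these equations.

On $U\setminus0$, define pointwise operators
$$
V=\sum_jv_je_j^*,\qquad W=\dbar V+V\dbar=\sum_j(\dbar v_j\wedge{})\,e_j^*,
$$
of bidegrees $(-1,0)$ and $(-1,1)$. Since $\sum v_jf_j=1$, we have $D_tV+VD_t=W-t$. This operator commutes with $D_t$, and it is invertible because $W$ is nilpotent. So the pointwise operator
$$
K_t=V(W-t)^{-1}=-\sum_{i=0}^{m-1}t^{-i-1}VW^i
$$
satisfies $D_tK_t+K_tD_t=1$, and hence also $D_t^*K_t^*+K_t^*D_t^*=1$.

Let $\rho$ and $\rho'$ be cutoffs supported in $U$, with $\rho'=1$ near the support of $\rho$. The forms $D_t(\rho\omega)$ and $D_t^*(\rho'\bar\nu)$ are independent of $t$ and vanish near $0$. We may therefore define elements of $\cA_c$ by
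$$
a_t=\rho\omega-K_tD_t(\rho\omega),\qquad b_t=\rho'\bar\nu-K_t^*D_t^*(\rho'\bar\nu),
$$
and these satisfy $D_ta_t=0$ and $D_t^*b_t=0$. The differences $a_t-\rho\omega$ and $b_t-\rho\bar\nu$ are uniformly bounded and supported in a fixed compact subset of $U\setminus0$. By parts (3) and (1) of Lemma \ref{harmonic},
$$
\langle P_t(\rho\omega),P_t(\rho\bar\nu)\rangle=\langle a_t,b_t\rangle+O(t^{-\infty}).
$$

On the support of $a_t$ we have $b_t=\bar\nu$. So only the $(0,m)$-component of $a_t$ contributes to $\langle a_t,b_t\rangle$. The summands of $W$ commute and have square zero, so this component is
$$
t^{-m}VW^{m-1}(\dbar\rho\wedge\omega)=\pm(m-1)!\;t^{-m}g\,\dbar\rho\wedge\beta,
$$
with a sign depending only on $m$. Up to a nonzero factor depending only on $m$, the number $t^m\langle a_t,b_t\rangle$ is therefore
$$
\int_U d\rho\wedge g\,\beta\wedge\nu=-\int_Sg\,\beta\wedge\nu .
$$
Here $S$ bounds a small ball on which $\rho=1$, and we have applied Stokes' theorem, using that $g\,\beta\wedge\nu$ is closed. We conclude by \eqref{BM}.
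\end{proof}

\section{The form $\omega_E$ and its properties}

The next result is where we use that $\omega_E$ comes from a matrix factorization.

\begin{prop}\label{chern}
Under Assumptions \ref{ass}, we have
\begin{enumerate}
\item $\bar\omega_E\equiv(-1)^{\binom m2}\omega_E$, and
\item $\bar f^j\omega_E\equiv0$ for all $j\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
We work on a closed ball about $0$ near which $\delta$ is holomorphic, and we suppress $t$ from most of the notation. Put $w=tf$ and $\sigma=t^{1/2}\delta$, and let $\sigma^\dagger$ be the conjugate transpose of $\sigma$. For $0\le s\le1$, consider the odd operators
$$
\bA=\dbar+\sigma,\qquad \bB_s=\del+s\sigma^\dagger
$$
on $E$-valued forms. Since $\sigma$ is holomorphic, $\bA^2=w$ and $\bB_s^2=s^2\bar w$. Their supercommutator is the matrix-valued form
$$
R_s=[\bA,\bB_s]=sM+N_s,\qquad\text{where } M=\sigma\sigma^\dagger+\sigma^\dagger\sigma\ \text{ and }\ N_s=d(\sigma+s\sigma^\dagger).
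$$
Let $c_s$ be the component of degree $m$ of $\str(e^{-R_s})$, and let $b_s$ be the component of degree $m-1$ of $\str(\sigma^\dagger e^{-R_s})$. Note that $c_0=t^{m/2}\omega_E$.

\medskip
\noindent{\bf Step 1: Growth and reality.}
Duhamel's formula expresses the component of degree $l$ of $e^{-R_s}$ as
$$
(-1)^l\int e^{-\tau_0sM}N_s\,e^{-\tau_1sM}\cdots N_s\,e^{-\tau_lsM}\,d\tau_1\cdots d\tau_l,
$$
the integral being over the simplex $\tau_i\ge0$, $\tau_0+\dots+\tau_l=1$. The matrix $M$ is Hermitian and positive semi-definite, so each exponential here has operator norm at most $1$. Hence $\sup|b_s|=O(t^{m/2})$, uniformly in $s$.

In real coordinates $y_i$ we have $N_1=\sum dy_i\,X_i$, with each $X_i$ Hermitian. So, up to an overall sign,
$$
c_1=\sum_{i_1,\dots,i_m}dy_{i_1}\wedge\dots\wedge dy_{i_m}\int\str\bigl(e^{-\tau_0M}X_{i_1}e^{-\tau_1M}\cdots X_{i_m}e^{-\tau_mM}\bigr)\,d\tau_1\cdots d\tau_m .
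$$
Since $\overline{\str(Y)}=\str(Y^\dagger)$, conjugation reverses the order of the matrices. Reversing the $\tau_i$ and the $dy_i$ as well, we get
\begin{equation}\label{real}
\bar c_1=(-1)^{\binom m2}c_1 .
\end{equation}

\medskip
\noindent{\bf Step 2: Transgression.}
We have
$$
[\bA,R_s]=[\bA^2,\bB_s]=-dw,\qquad[\bB_s,R_s]=[\bB_s^2,\bA]=-s^2d\bar w .
$$
These are scalar forms, so $[\bA,e^{-R_s}]=dw\,e^{-R_s}$ and $[\bB_s,e^{-R_s}]=s^2d\bar w\,e^{-R_s}$. Moreover, $[\bA,\sigma^\dagger]=\frac{d}{ds}R_s$ and $[\bB_s,\sigma^\dagger]=2s\bar w$.

The supertrace kills supercommutators of matrix-valued forms. So every such form $Y$ satisfies $\dbar\str Y=\str[\bA,Y]$ and $\del\str Y=\str[\bB_s,Y]$. For $Y=\sigma^\dagger e^{-R_s}$, the Leibniz rule gives
$$
\dbar b_s=-\tfrac{d}{ds}c_s+dw\wedge b_s,\qquad \del b_s=2s\bar w\,c_s+s^2d\bar w\wedge b_s .
$$
In terms of the antiholomorphic function $g_s=(1-s^2)\bar w$, these equations read
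\begin{equation}\label{transgression}
D_tb_s=-\tfrac{d}{ds}c_s,\qquad \Dbar_tb_s=-\bigl(\tfrac{d}{ds}g_s\bigr)c_s-\dbar g_s\wedge b_s .
\end{equation}

\medskip
\noindent{\bf Step 3: Integration in $s$.}
The first equation of \eqref{transgression} gives $c_0-c_1=D_t\int_0^1b_s\,ds$. By Step 1 and Corollary \ref{negligible}, it follows that $t^{m/2}\omega_E\equiv c_1$. Now \eqref{real} implies (1).

For $j\ge1$, the two equations of \eqref{transgression} combine to give
$$
D_t(g_s^jb_s)+j\,\Dbar_t(g_s^{j-1}b_s)=-\tfrac{d}{ds}(g_s^jc_s).
$$
Integrate over $0\le s\le1$. The left side becomes congruent to $0$, again by Step 1 and Corollary \ref{negligible}. Since $g_1=0$, the right side becomes $g_0^jc_0=t^{j+m/2}\bar f^j\omega_E$. This proves (2).
\end{proof}

\section{Positivity of the Euler pairing}

\begin{thm}\label{positive}
Under Assumptions \ref{ass}, every cutoff $\rho$ with sufficiently small support satisfies
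\begin{equation}\label{norm}
t^m\,\|P_t(\rho\omega_E)\|^2=\gamma_m\,\chi(E,E)+O(t^{-\infty}).
\end{equation}
Moreover, $\chi(E,E)\ge0$, and $\chi(E,E)=0$ implies $\omega_E\equiv0$.
\end{thm}

\begin{proof}
The norms $\|P_t(\rho\omega_E)\|$ are bounded by $\|\rho\omega_E\|$. So Proposition \ref{chern}(1) gives
$$
\|P_t(\rho\omega_E)\|^2=(-1)^{\binom m2}\langle P_t(\rho\omega_E),P_t(\rho\bar\omega_E)\rangle+O(t^{-\infty}).
$$
Proposition \ref{residue} and \eqref{HRR} turn this into \eqref{norm}, from which the last assertion is immediate.

If $m$ is odd, then $\omega_E=0$, and so $\chi(E,E)=0$. If $m$ is even, it remains to see that $\gamma_m>0$. As $\gamma_m$ is nonzero and depends only on $m$, one example will do. Take $f=z_1z_2+\dots+z_{m-1}z_m$, and let $E$ be the tensor product of the rank one factorizations $(z_{2i-1},z_{2i})$. The endomorphism complex of each factor has cohomology $\C$, in even degree. So $\chi(E,E)=1$ by the K\"unneth formula, and \eqref{norm} exhibits $\gamma_m$ as a limit of non-negative numbers.
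\end{proof}

\section{Proof of the main theorem}

It remains to pass from congruences to vanishing in cyclic homology.

\begin{prop}\label{exact}
If $\omega\in\Omega^m$ satisfies $\bar f^j\omega\equiv0$ for all $j\ge0$, then $\omega\in(ud-df)\,\Omega^{m-1}[[u]]$.
\end{prop}

\begin{proof}
Let $\cN\subseteq\Omega^m$ be the set of forms satisfying the hypothesis. We claim that each $\nu\in\cN$ can be written as $df\wedge\eta$ with $\eta\in\Omega^{m-1}$ and $d\eta\in\cN$.

Since $\nu\equiv0$, Proposition \ref{residue} shows that $\Res_f(\nu,-)=0$. So $\nu=df\wedge\eta$ for some $\eta\in\Omega^{m-1}$, by \eqref{duality}. For $j\ge0$, we compute
\begin{align*}
\Dbar_t(\bar f^j\eta)&=\bar f^jd\eta-t\,\bar f^jd\bar f\wedge\eta,\\
D_t(\bar f^{j+1}\eta)&=(j+1)\bar f^jd\bar f\wedge\eta-t\,\bar f^{j+1}\nu .
\end{align*}
Both left sides are congruent to $0$ by Corollary \ref{negligible}. Therefore
$$
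\bar f^jd\eta\equiv\frac{t^2}{j+1}\,\bar f^{j+1}\nu\equiv0,
$$
which proves the claim.

Applying the claim repeatedly, we find $\eta_0,\eta_1,\ldots\in\Omega^{m-1}$ with $\omega=df\wedge\eta_0$ and $d\eta_i=df\wedge\eta_{i+1}$ for all $i$. Then $\omega=-(ud-df)\sum_iu^i\eta_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{reduce}, we may prove the two itemized assertions under Assumptions \ref{ass}, with $\alpha=[E]$. Theorem \ref{positive} gives $\chi(E,E)\ge0$.

Suppose $\chi(E,E)=0$. Then $\bar f^j\omega_E\equiv0$ holds for $j=0$ by Theorem \ref{positive}, and for $j\ge1$ by Proposition \ref{chern}(2). Proposition \ref{exact} and Lemma \ref{HP} give $ch_{HP}(E)=0$.

Conversely, suppose $ch_{HP}(E)=0$. Setting $u=0$ in Lemma \ref{HP} shows that $\omega_E\in df\wedge\Omega^{m-1}$. By \eqref{duality} and \eqref{HRR}, we have $\chi(E,F)=0$ for every free $F$, and in particular for $F=E$.

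Finally, return to general $k$, $Q$ and $f$. If $\chi(\alpha,-)=0$, then $\chi(\alpha,\alpha)=0$, so $ch_{HP}(\alpha)=0$. The reductions of Section \ref{reduction} can be made for two classes at once, so the previous paragraph shows that $ch_{HP}(\alpha)=0$ implies $\chi(\alpha,-)=0$. Clearing denominators extends both implications to $K_0(mf(Q,f))_\Q$, which is Conjecture $D_{nc}$.
\end{proof}

\end{document}
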